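\documentclass[12pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bU}{\bar{U}}
\newcommand{\bV}{\bar{V}}
\newcommand{\bQ}{\bar{Q}}
\newcommand{\bX}{\bar{X}}
\newcommand{\dU}{\dot{\bar{U}}}
\newcommand{\dQ}{\dot{\bar{Q}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{coro}[thr]{Corollary}
\newtheorem{hyp}[thr]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\numberwithin{equation}{section}
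\begin{document}

\title{Oscillatory instability of shock-fronted travelling waves under viscous relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viscous relaxation of a reaction-nonlinear diffusion equation with sign-changing diffusivity produces {\it shock-fronted} travelling waves. Lizarraga and Marangell showed that a fixed contour in the right half-plane encloses no unstable spectrum once the strength $\eps$ of the regularisation is small. We remove the restriction to fixed contours and determine the whole spectrum in any half-plane to the right of the essential spectrum. Apart from real, nonpositive slow eigenvalues, there is exactly one complex conjugate pair. It is asymptotic to $\eps^{-3/4}\mu_*$ and its conjugate, where $\mu_*$ solves an explicit equation and $\pi/3<\arg\mu_*<\pi/2$. The waves are therefore spectrally {\it unstable} for all small $\eps>0$, and we show that they are also nonlinearly unstable. The pair is created by the delayed passage of the wave through a fold of the critical manifold. The results hold for a general class of nonlinearities. For the model of Lizarraga and Marangell they need no numerically verified hypothesis.
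\end{abstract}

\tableofcontents

\section{Introduction}

A diffusivity that changes sign can steepen an invasion front into a shock, and a high-order regularising term is then needed to decide where the shock sits. The regularised equation is singularly perturbed, so its travelling waves have a {\it fast-slow} structure. This paper concerns viscous relaxation:\footnote{As in \cite{LM}, bars mark the phase space variables of the wave and unbarred letters mark their linearisations.}
\begin{equation}\label{eq:master}
\frac{\partial\bU}{\partial t}=\frac{\partial}{\partial x}\left(D(\bU)\frac{\partial\bU}{\partial x}\right)+R(\bU)+\eps\frac{\partial^3\bU}{\partial x^2\partial t},\qquad x\in\R,\quad 0<\eps\ll1.
\end{equation}
The reaction term $R$ is bistable, and the potential $F=\int D$ is nonmonotone. Our basic example is
\begin{equation}\label{eq:model}
D(u)=6\left(u-\tfrac7{12}\right)\left(u-\tfrac34\right),\qquad R(u)=5u(1-u)\left(u-\tfrac15\right).
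\end{equation}
Li, van Heijster, Simpson and Wechselberger \cite{li} constructed fronts for this model using geometric singular perturbation theory. Such a front follows one branch of the graph of $F$ up to a fold, jumps, and then follows the other branch.

The stability of these fronts was studied by Lizarraga and Marangell \cite{LM}, within the framework of \cite{AGJ}. They located the essential spectrum and derived a {\it slow eigenvalue problem} with a jump condition at the shock. Under two hypotheses on the singular wave, which they checked numerically, their main theorem states that a fixed contour $K$ in the right half-plane encloses no unstable spectrum when $\eps\le\bar\eps(K)$. Spectral stability would follow if $\bar\eps$ could be chosen independently of $K$.

Our objective is to settle this question, and the answer is negative. The principal result, Theorem \ref{thm:main}, lists every point of the spectrum in a half-plane $\re\lambda\ge\beta$ with $\beta<0$. It shows that the conclusion of \cite{LM} extends to contours of radius $(|\mu_*|-o(1))\eps^{-3/4}$ and no further. At that radius there is one pair of simple eigenvalues, with positive real part of order $\eps^{-3/4}$. The fixed-contour theorem of \cite{LM} remains true and follows from ours, but the waves are not spectrally stable. Corollary \ref{cor:nonlinear} adds that they are orbitally unstable for \eqref{eq:master}.

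The mechanism can be described informally as delayed negative feedback. Raising the potential at the shock brings the jump forward. The early jump draws in mass from its surroundings, and this lowers the potential again. Because the jump starts at a fold, it responds with a delay of order $\eps^{2/3}$. The gain of this loop grows like $|\lambda|^{1/3}$, so it is large at the frequencies where the delay becomes noticeable. It returns to order one only when $|\lambda|\sim\eps^{-3/4}$, and by then the phase lag exceeds $\pi$. None of this is visible on bounded sets of $\lambda$.

Several earlier results are close to ours. Stability under fourth-order and composite regularisations is studied in \cite{LM2,BLMW}; our theorem does not address those equations. Geldhauser, Herrmann and Jan{\ss}en \cite{GHJ} describe monotone waves of \eqref{eq:master} when $R=0$ and $F$ is piecewise linear. Herrmann and Niethammer \cite{HN} found unstable hysteretic interfaces in a mean-field particle model with a piecewise affine law. The influence of folds on spectra has been analysed for the FitzHugh--Nagumo system in \cite{CRS,ACRS}, and fractional powers of $\eps$ appear there too. We are not aware of an earlier instability result for the fronts of \eqref{eq:master}.

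We also borrow several ideas. The slow eigenvalue problem and the location of its eigenvalues are due to \cite{LM}; we give short proofs for general $D$ and $R$. The Airy function description of a fold is classical \cite{MR,KS}. So are the use of the wave profile as independent variable \cite{FM} and the nonlocal form of the viscous equation \cite{NCP}.

In Sec. \ref{sec:waves} we construct the waves and state the results. In Sec. \ref{sec:eigs} we introduce an Evans function and the reduced problems, and we outline the proof. Sec. \ref{sec:comparison} compares the Evans function with the reduced problems at every scale of $\lambda$, and Sec. \ref{sec:counting} counts the eigenvalues. Nonlinear instability is proved in Sec. \ref{sec:nonlinear}, and Sec. \ref{sec:conclusion} contains concluding remarks. The Appendices contain the proofs concerning the wave itself and a lemma on the Airy function.

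\section{Existence of travelling waves}\label{sec:waves}

\subsection{The travelling wave equations}

\begin{hyp}\label{hyp:FR}
The functions $F$ and $R$ are smooth, $F(0)=0$ and $D=F'$. There are numbers $0<u_F<u_J<1$ and $0<\alpha<1$ such that:
\begin{itemize}
\item $D>0$ on $[0,u_F)\cup[u_J,1]$, $D(u_F)=0$, and $b:=-D'(u_F)/2>0$;
\item $F<F(u_F)=F(u_J)$ on $(u_F,u_J)$;
\item $R<0$ on $(0,\alpha)$, $R>0$ on $(\alpha,1)$, $R(0)=R(1)=0$, and $R'(0),R'(1)<0$.
\end{itemize}
\end{hyp}

Let $\zeta=ct-x$ with $c>0$, and let a dot denote $d/d\zeta$. Travelling waves of \eqref{eq:master} solve
\begin{equation}\label{eq:tw}
\eps c\,\dU=\bX:=\bV-F(\bU),\qquad \dot{\bV}=\bQ,\qquad \dQ=c\,\dU-R(\bU).
\end{equation}
This is the system of \cite{LM}, whose third variable is $\bar P=c\bU-\bQ$. With $G=F+\eps R$, it implies
\begin{equation}\label{eq:tw2}
\dot{\bX}=\bQ-D(\bU)\dU,\qquad \eps\dQ=\bV-G(\bU),\qquad \eps\ddot{\bQ}=\bQ-G'(\bU)\dU .
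\end{equation}

\begin{defi}
A {\it monotone front} is a solution of \eqref{eq:tw}, with $c>0$, that connects the equilibrium with $\bU=0$ to the equilibrium with $\bU=1$ and has $\bQ>0$ throughout.
\end{defi}

A monotone front has $\dU>0$ (see Appendix \ref{app:existence}). We may therefore use $u=\bU\in(0,1)$ as the independent variable, and we write a subscript $u$ for the corresponding derivative.

Let $\cJ=(1-\eps\partial_\zeta^2)^{-1}$. Since $\eps\cJ\partial_\zeta^2=\cJ-1$, a solution $\tilde U(\zeta,t)$ of \eqref{eq:master} in the moving frame satisfies
\begin{equation}\label{eq:nonlocal}
\tilde U_t=-c\tilde U_\zeta+\eps^{-1}\big(\cJ G(\tilde U)-F(\tilde U)\big).
\end{equation}
The linearisation at a front is the operator on $L^2(\R)$, with domain $H^1(\R)$, given by
\begin{equation}\label{eq:L}
\cL U=-c\dot U+\eps^{-1}\big(\cJ(G'(\bU)U)-D(\bU)U\big).
\end{equation}

\subsection{The singular limit}

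Put $F_0(u)=\max_{[0,u]}F$ and $D_0=F_0'$. Thus $D_0=0$ on $(u_F,u_J)$ and $D_0=D$ elsewhere. The slow segments and the jump of a singular front are described together by $\bV=F_0(u)$ and
\begin{equation}\label{eq:singular}
\tfrac12Q(u)^2=c\int_0^uQ-\Pi(u),\qquad \Pi(u):=\int_0^uD_0R .
\end{equation}

\begin{hyp}\label{hyp:singular}
For some $c=c_0>0$, equation \eqref{eq:singular} has a continuous solution $Q_0$ on $[0,1]$ with $Q_0>0$ on $(0,1)$ and $Q_0(1)=0$.
\end{hyp}

This says that there is a monotone singular heteroclinic orbit $\Gamma_0=\{(u,F_0(u),Q_0(u))\}$ which jumps at a regular fold point. It is implied by the two hypotheses of \cite{LM}. We write $Q_F=Q_0(u_F)$. The singular profile $\bU_0(\zeta)$, $\zeta\neq0$, is obtained by inverting $\zeta_0(u)=\int_{u_F}^uD_0/Q_0$.

\begin{lem}\label{lem:model}
The model \eqref{eq:model} satisfies Hypotheses \ref{hyp:FR} and \ref{hyp:singular}, with $u_F=7/12$, $u_J=5/6$ and $b=1/2$.
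\end{lem}

{\it Proof:} See Appendix \ref{app:model}.

\subsection{Travelling waves for $0<\eps\ll1$}

Both hypotheses are assumed from now on.

\begin{lem}\label{lem:existence}
\begin{enumerate}[(a)]
\item A monotone front exists for every sufficiently small $\eps>0$.
\item Along any sequence of monotone fronts with $\eps\to0$, we have $c\to c_0$, and $\bQ\to Q_0$ and $\bV\to F_0$ uniformly in $u\in(0,1)$.
\item Suppose that heteroclinic orbits of \eqref{eq:tw} from $\bU=0$ to $\bU=1$ converge to $\Gamma_0$ in Hausdorff distance as $\eps\to0$, and that $c\to c_0$. Then they are monotone fronts for small $\eps$.
\end{enumerate}
\end{lem}

{\it Proof:} See Appendix \ref{app:existence}.

By part (c), the waves of \cite{li,LM} are monotone fronts. To state the main theorem, set
\[
d=2\sqrt{bQ_F},\qquad B=2bc_0(u_J-u_F).
\]
For $\mu\in\C\setminus(-\infty,0]$, let $k(\mu)=V_y(0)$, where $V$ is the finite-energy solution (see Lemma \ref{lem:k}) of
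\begin{equation}\label{eq:foldproblem}
V_{yy}=\frac{\mu}{\mu+d\sqrt{|y|}}\,V\quad(y<0),\qquad V(0)=1 .
\end{equation}
We will show that the function
\begin{equation}\label{eq:char}
\cF(\mu)=\mu^2k(\mu)+B
\end{equation}
has exactly two zeros $\mu_*,\overline{\mu_*}$ with $\re\mu\ge0$, and that
\[
\pi/3<\arg\mu_*<\pi/2 .
\]
The slow eigenvalues are defined in Sec. \ref{sec:reduced}. They are real and nonpositive, and they include $0$.

\begin{thr}\label{thm:main}
Suppose Hypotheses \ref{hyp:FR} and \ref{hyp:singular} hold. Fix $\beta$ with $\max\{R'(0),R'(1)\}<\beta<0$ which is not a slow eigenvalue, and let $0>\lambda_1>\dots>\lambda_n$, $n\ge0$, be the nonzero slow eigenvalues greater than $\beta$. There exists $\bar\eps>0$ such that, for $0<\eps\le\bar\eps$ and every monotone front, the spectrum of $\cL$ in $\{\re\lambda\ge\beta\}$ consists of exactly $n+3$ algebraically simple eigenvalues:
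\begin{enumerate}[(a)]
\item the translational eigenvalue $0$;
\item $n$ negative eigenvalues, which converge to $\lambda_1,\dots,\lambda_n$ as $\eps\to0$;
\item a pair $\lambda_*(\eps),\overline{\lambda_*(\eps)}$ with positive real part, where $\eps^{3/4}\lambda_*(\eps)\to\mu_*$ as $\eps\to0$.
\end{enumerate}
In particular, every monotone front is spectrally unstable. For the model \eqref{eq:model} these conclusions hold unconditionally, with $B=c_0/4$ and $d=\sqrt{2Q_F}$.
\end{thr}

The optimal form of the main theorem of \cite{LM} follows at once.

\begin{coro}
For small $\eps$, the half-disc $\{\re\lambda\ge0,\ |\lambda|\le\theta\eps^{-3/4}\}$ contains no nonzero spectrum if $\theta<|\mu_*|$. It contains two unstable eigenvalues if $\theta>|\mu_*|$.
\end{coro}

\begin{coro}\label{cor:nonlinear}
For $0<\eps\le\bar\eps$, every monotone front is orbitally unstable in $H^1$. That is, there is $\theta_0>0$ such that some solutions of \eqref{eq:nonlocal} with $\|\tilde U(\cdot,0)-\bU\|_{H^1}$ arbitrarily small satisfy $\inf_{z\in\R}\|\tilde U(\cdot,T)-\bU(\cdot+z)\|_{H^1}\ge\theta_0$ at some time $T>0$.
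\end{coro}

We close this section with the estimates on the wave that the proof requires. From here on, limits and the symbols $o$, $O$ and $\asymp$ refer to an arbitrary sequence of monotone fronts with $\eps\to0$, and later also to a sequence of values of $\lambda$. We pass to subsequences freely. The positive constants $C$ and $\gamma$ do not depend on $\eps$ or $\lambda$. The functions $D$, $R$, $G$ and their derivatives are evaluated at $\bU$ unless another argument is shown.

Translate the front so that $\bU(0)=u_F$, and put
\[
s=\bU-u_F,\qquad \delta=\eps^{1/3},\qquad \ell=\Big(\frac{\eps^2c^2}{bQ_F}\Big)^{1/3}\asymp\delta^2,\qquad \tau=\frac\zeta\ell,\qquad g(\zeta)=\exp\Big(\frac1{\eps c}\int_0^\zeta D\,d\zeta'\Big).
\]
Let $-a=-2.338\ldots$ and $-a'=-1.018\ldots$ be the largest zeros of $\Ai$ and $\Ai'$. Set $\tau_*=a-a'$ and $\zeta_+=2\tau_*\ell$. Finally, fix any $u_*\in(u_F,u_J)$ such that $D>0$ on $[u_*,1]$, and define $\zeta_*$ by $\bU(\zeta_*)=u_*$.

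\begin{lem}\label{lem:wave}
\begin{enumerate}[(a)]
\item $\zeta(u)\to\zeta_0(u)$ locally uniformly on $(0,1)$, and $\bU\to\bU_0$ uniformly on $|\zeta|\ge h$ for each $h>0$. On each bounded interval of $\zeta$ we have $\bQ\asymp1$ and $\dU\ge\gamma$.
\item For $\zeta\le0$,
\[
\dU\le \frac{C}{|s|+\delta},\qquad |s|\le C\delta(1+|\tau|),\qquad g\le Ce^{-\gamma|\tau|}.
\]
Moreover $\eps^{-1/4}D(\bU(\sqrt\eps\,y))\to d\sqrt{|y|}$ for each $y<0$.
\item Locally uniformly in $\tau<\tau_*$, the functions $s/\delta$ and $\bX/\delta^2$ converge, and
\[
g\to\Ai(\tau_*-\tau-a)^2/\Ai(-a')^2 .
\]
The limit of $s/\delta$ tends to $+\infty$ as $\tau\uparrow\tau_*$. For each fixed $u\in(u_F,u_J)$ we have $\zeta(u)/\ell\to\tau_*$.
\item $g\bX=\int_{-\infty}^\zeta g\bQ$ for all $\zeta$. On $[0,\zeta_*]$,
\[
\bX=F(u_F)-F(\bU)+O(\delta^2),\qquad \bX\asymp s^2+\delta^2,\qquad g\bX\asymp\delta^2 .
\]
\item $\bU(\zeta_+)\to u_J$, and $\dU\le C$ for $\zeta\ge\zeta_+$.
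\end{enumerate}
\end{lem}

{\it Proof:} See Appendix \ref{app:wave}.

\section{Spatial eigenvalue problems}\label{sec:eigs}

Write $\eta=\eps\lambda$ and $D_\eta=D(\bU)+\eta$. With $V=\cJ(G'U)$, the equation $\cL U=\lambda U$ becomes
\begin{equation}\label{eq:UV}
\eps c\,\dot U+D_\eta U=V,\qquad \eps\ddot V=V-G'U .
\end{equation}
Setting $P=cU-\dot V$ gives a first-order system for $Y=(U,P,V)$:
\begin{equation}\label{eq:system}
\eps c\,\dot U=V-D_\eta U,\qquad \dot P=(R'-\lambda)U,\qquad \dot V=cU-P .
\end{equation}
We will often divide by the translational mode, writing $\phi=U/\dU$ and $\psi=V/\bQ$. By \eqref{eq:tw2},
\begin{equation}\label{eq:phipsi}
\eps\dU\,(c\dot\phi+\lambda\phi)=\bQ(\psi-\phi),\qquad \eps\frac{d}{d\zeta}(\bQ^2\dot\psi)=G'\bQ\,\dU\,(\psi-\phi).
\end{equation}

\subsection{Essential spectrum and the Evans function}

Let $\Omega=\{\re\lambda>\max\{R'(0),R'(1)\}\}$. At either end state, the spatial eigenvalues $\nu$ of \eqref{eq:system} satisfy
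\begin{equation}\label{eq:cubic}
\eps c\nu^3+(D+\eps\lambda)\nu^2-c\nu+R'-\lambda=0 .
\end{equation}
A root $\nu=i\omega$ with $\omega\in\R$ forces $\re\lambda=(R'-D\omega^2)/(1+\eps\omega^2)$, which is at most $R'$ when $\eps$ is small. At $\lambda=0$ there is a positive root. The other two roots have negative sum and positive product, so they lie in the left half-plane. Hence, for all $\lambda\in\Omega$, the solutions that decay at $-\infty$ form a line, spanned by some $Y_-$. Those that decay at $+\infty$ form a plane $S_+$.

We use the following standard facts \cite{AGJ}, \cite[Secs. 3 and 4]{sandstede}. Suppose that the coefficients of a first-order system are affine in $\lambda$ and converge exponentially, as $\zeta\to\pm\infty$, to hyperbolic matrices with the same number of unstable eigenvalues. Then the associated operator $H^1\to L^2$ is Fredholm of index zero. The determinant of analytic bases of the two decaying subspaces, the {\it Evans function}, vanishes exactly at the eigenvalues, and the order of a zero is the algebraic multiplicity.

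In the form \eqref{eq:UV}, $\lambda$ occurs only through the term $\eps\lambda U$, and the second equation says that $V=\cJ(G'U)$. So $\cL-\lambda$ is invertible whenever the first-order operator is, and the two problems have the same Jordan chains.

\begin{defi}\label{def:evans}
Given $\zeta_1<\zeta_2$, call $\lambda\in\Omega$ {\it admissible} if $V_-(\zeta_1)\ne0$ and $(U(\zeta_2),V(\zeta_2))$ are coordinates on $S_+$. In that case normalise $V_-(\zeta_1)=1$, let $Y_+\in S_+$ have the same $U$ and $V$ components as $Y_-$ at $\zeta_2$, and put
\[
\cE(\lambda)=P_+(\zeta_2)-P_-(\zeta_2).
\]
\end{defi}

Up to sign, $\cE$ is the determinant at $\zeta_2$ of $Y_-$ and the coordinate basis of $S_+$. It is therefore an Evans function on the open set of admissible $\lambda$.

\subsection{Reduced eigenvalue problems}\label{sec:reduced}

The {\it slow eigenvalue problem} is
\begin{equation}\label{eq:slow}
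Q_0P_u=(R'(u)-\lambda)V,\qquad Q_0V_u=c_0V-D_0P,\qquad 0<u<1 .
\end{equation}
Integrating it across $(u_F,u_J)$ gives the jump map of \cite{LM}. On the two outer intervals it reads, in the variable $\zeta=\zeta_0(u)$,
\begin{equation}\label{eq:slowzeta}
\dot P=(R'(\bU_0)-\lambda)\frac{V}{D(\bU_0)},\qquad \dot V=\frac{c_0V}{D(\bU_0)}-P .
\end{equation}
Its spatial eigenvalues at either end solve $D\nu^2-c_0\nu+R'-\lambda=0$. For $\lambda\in\Omega$ their real parts have opposite signs. Let $(P^0_\pm,V^0_\pm)$ be nontrivial solutions of \eqref{eq:slow}, analytic in $\lambda$, which decay as $\zeta\to\pm\infty$. Then
\[
\cE_0(\lambda)=E\,(V^0_-P^0_+-P^0_-V^0_+),\qquad E(u)=\exp\Big(-\int_{u_F}^u\frac{c_0}{Q_0}\Big),
\]
does not depend on $u$. Its zeros in $\Omega$ are the {\it slow eigenvalues}.

Two further reduced objects govern large $\lambda$. They depend on the scaled parameters
\[
\Lambda=\frac{\ell\lambda}{c},\qquad \mu=\eps^{3/4}\lambda,\qquad\text{for which}\qquad |\Lambda|\asymp\frac{|\eta|}{\delta}\asymp\eps^{-1/12}|\mu|,\qquad \eta^2=\sqrt\eps\,\mu^2 .
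\]
The first is the {\it transfer function} of the fold,
\[
H(\Lambda)=\int_0^\infty e^{-\Lambda t}\Ai(t-a)^2\,dt\Big/\int_0^\infty\Ai(t-a)^2\,dt .
\]

\begin{lem}\label{lem:H}
$H$ has no zeros with $\re\Lambda\ge0$.
\end{lem}

{\it Proof:} See Appendix \ref{app:H}.

The second is problem \eqref{eq:foldproblem}. We say that $V$ has {\it finite energy} if $V_y$ and $(1+|y|)^{-1/4}V$ lie in $L^2(-\infty,0)$.

\begin{lem}\label{lem:k}
For $\mu\in\C\setminus(-\infty,0]$, problem \eqref{eq:foldproblem} has a unique finite-energy solution, and every bounded solution has finite energy. The function $k$ is analytic and is positive for $\mu>0$. It satisfies $0<\arg k(\mu)<\arg\mu$ when $\im\mu>0$. On $\re\mu\ge0$ it is bounded, and it tends to $1$ as $|\mu|\to\infty$.
\end{lem}

{\it Proof:} Let $q=\mu/(\mu+d\sqrt{|y|})$. For fixed $\mu$ we have $|q|\asymp(1+|y|)^{-1/2}$, and $\arg q$ lies between $0$ and $\arg\mu$. So the form $\int|V_y|^2+q|V|^2$ is coercive after multiplication by $e^{-i\arg\mu/2}$. The Lax--Milgram lemma gives existence, uniqueness and analyticity.

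If $V$ is a bounded solution, test the equation with $\chi(y/N)^2\,\overline V$, where $\chi$ is a cut-off equal to $1$ near $0$. The energy on the set where the cut-off equals $1$ is then at most $C|V_y(0)|+C/N$. Hence $V$ has finite energy.

Testing with $\overline V$ and with $e^y$ gives
\[
k=\int|V_y|^2+q|V|^2,\qquad k=\int(V_y+qV)e^y=1+\int(q-1)Ve^y .
\]
The first formula gives the claims about positivity and $\arg k$. Now let $\re\mu\ge0$, so that $|q|\le1$, and put $e_0=\int|V_y|^2+|q||V|^2$. The two formulas give $e_0/\sqrt2\le|k|\le\sqrt{e_0}$. Thus $|k|\le\sqrt2$ and $|V|\le1+\sqrt{2|y|}$. Dominated convergence in the last integral shows that $k\to1$. $\Box$

\subsection{An outline of the proof of the main theorem}

The proof rests on two comparison statements, which together cover the half-plane $\re\lambda\ge\beta$.

\begin{prop}\label{prop:bounded}
Let $K\subset\Omega$ be a closed disc, and take $(\zeta_1,\zeta_2)=(-Z,Z)$ with $Z$ fixed and large. For small $\eps$ every $\lambda\in K$ is admissible. Moreover $\cE$ converges uniformly on $K$ to the product of $\cE_0$ and a nonvanishing analytic function.
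\end{prop}

\begin{prop}\label{prop:large}
Let $\eps\to0$ and $|\lambda|\to\infty$ with $\re\lambda\ge\beta$, and take $(\zeta_1,\zeta_2)=(0,\zeta_+)$. Then $\lambda$ is eventually admissible, and:
\begin{enumerate}[(a)]
\item if $\Lambda\to\Lambda_\infty\in\C$, then $\cE/\lambda\to(u_J-u_F)H(\Lambda_\infty)/Q_F$;
\item if $|\Lambda|\to\infty$ and $\mu\to\mu_\infty\in\C$, then $\sqrt\eps\,\mu^2\cE\to\cF(\mu_\infty)$, where $\cF(0):=B$;
\item if $|\mu|\to\infty$, then $\liminf\re(\sqrt\eps\,\cE)\ge1$.
\end{enumerate}
\end{prop}

These are proved in Sec. \ref{sec:comparison}. In Sec. \ref{sec:counting} we locate the zeros of $\cE_0$ and $\cF$ and apply Hurwitz's theorem.

\section{Comparison with the reduced problems}\label{sec:comparison}

Throughout this section $\eps\to0$ and $\re\lambda\ge\beta$, where $\beta\in\Omega$ is a fixed negative number.

\subsection{Estimates near the slow manifolds}

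Put
\[
r=U-\frac{V}{D_\eta},\qquad q=\frac{\lambda-R'}{D_\eta},\qquad \kappa^2=\frac{1+|\lambda|}{1+|\eta|}\ge1 .
\]
Wherever $D_\eta\neq0$, the equations \eqref{eq:UV} become
\begin{equation}\label{eq:r}
\eps c\,\dot r+D_\eta r=-\eps c\,\frac{d}{d\zeta}\Big(\frac V{D_\eta}\Big),\qquad \ddot V=qV-\frac{G'r}{\eps}.
\end{equation}

\begin{lem}\label{lem:outer}
Fix $h>0$. Let $I=(-\infty,-h]$, or let $I=[\zeta_2,\infty)$ with $\zeta_2\in\{h,\zeta_+\}$. Let $Y$ be a solution of \eqref{eq:system} which decays at the infinite end of $I$ and has $|V|\le1$ on $I$. In the second case assume also that $|U(\zeta_2)|\le1$. Then $|U|\le C$ and $|P|\le C\kappa$ on $I$, and the following hold.
\begin{enumerate}[(a)]
\item Suppose $|\lambda|\to\infty$. In the first case, $U$ and $V$ tend to $0$ uniformly on $(-\infty,-2h]$. In the second case,
\[
\sup_I|V|=|V(\zeta_2)|+o(1),\qquad P(\zeta_2)=\sqrt{q(\zeta_2)}\,V(\zeta_2)+o(\kappa),
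\]
where the square root has nonnegative real part.
\item Suppose $\lambda$ converges and the endpoint of $I$ is $\pm h$. Then a subsequence of $(P,V)$ converges locally uniformly to a decaying solution of \eqref{eq:slowzeta}. The convergence of $V$ is uniform on $I$.
\end{enumerate}
\end{lem}

{\it Proof:} On $I$ we have $\re D_\eta\ge\gamma$, $|D_\eta|\asymp1+|\eta|$ and $\dU\le C$, by Lemma \ref{lem:wave}. Variation of constants gives $|U|\le C$ and
\[
|r|\le C\eps(1+\|\dot V\|_\infty)+Ce^{-\gamma(\zeta-\zeta_2)/\eps},
\]
where the last term is present only in the second case. Therefore
\[
\ddot V=qV+f_1+f_2,\qquad \|f_1\|_{L^1}\le C,\qquad \|f_2\|_\infty\le C(1+\|\dot V\|_\infty),\qquad |q|+|\dot q|\le C\kappa^2 .
\]
On any subinterval of length $\theta/\kappa$, the mean of $\dot V$ is at most $2\kappa/\theta$ in modulus. The oscillation of $\dot V$ there is at most $C+C\theta(\kappa+\|\dot V\|_\infty)$. Fixing $\theta$ small gives $\|\dot V\|_\infty\le C\kappa$, and hence $|P|\le C\kappa$.

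(a) Here $\kappa\to\infty$, $|q|\asymp\kappa^2$ and $\re q\ge-C$. Take any sequence of points $\zeta'\in I$, and consider $V(\zeta'+y/\kappa)$. A subsequence converges in $C^1_{\rm loc}$ to a bounded solution of $V_{yy}=q_\infty V$, where $q_\infty\ne0$ and $\re q_\infty\ge0$. If $\kappa\operatorname{dist}(\zeta',\partial I)\to\infty$, the limit is defined on $\R$ and so vanishes. In the first case this proves the claim for $V$, and the claim for $U$ follows from \eqref{eq:UV}. In the second case, the choice $\zeta'=\zeta_2$ gives the limit $V(0)e^{-\sqrt{q_\infty}\,y}$ on $y\ge0$. Both formulas follow.

(b) Now $P$ and $V$ are uniformly Lipschitz and $r\to0$ in $L^1_{\rm loc}$. So a subsequence converges to a bounded solution of \eqref{eq:slowzeta}, and such a solution decays. If $|\zeta'|\to\infty$, the translates by $\zeta'$ converge to a bounded solution on $\R$ of a hyperbolic constant-coefficient system. Thus $V(\zeta')\to0$, and the convergence of $V$ is uniform. $\Box$

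\subsection{The slow problem as a singular limit}

{\it Proof of Proposition \ref{prop:bounded}:} The eigenvectors of the asymptotic slow systems have nonzero $V$ component. We can therefore choose $Z$ so that $V^0_\pm\ne0$ at $\zeta=\pm Z$ for all $\lambda\in K$. It suffices to consider convergent sequences of $\lambda\in K$.

Apply Lemma \ref{lem:outer}(b) to solutions normalised by $\sup|V|=1$ on the left, and by $\max\{\sup|V|,|U(Z)|\}=1$ on the right. This gives
\[
\sup_{\zeta\le-Z}|V_-|\le C|V_-(-Z)|,\qquad \sup_{\zeta\ge Z}|V|\le C\big(|V(Z)|+|U(Z)|\big)\quad\text{on }S_+ .
\]
So $\lambda$ is admissible. Normalise $V_-=V_-^0=1$ at $\zeta=-Z$. Then $Y_-(-Z)$ is bounded and $P_-(-Z)\to P^0_-(-Z)$.

We follow $Y_-$ across $[-Z,Z]$ in the variable $u$. With $\chi=\phi-\psi$, equations \eqref{eq:system} and \eqref{eq:phipsi} give
\begin{gather*}
P_u=(R'-\lambda)(\psi+\chi),\qquad \psi_u=\frac{c\chi+\zeta_u(R\psi-P)}{\bQ},\\
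\chi_u=-\Big(\frac{\bQ\zeta_u^2}{\eps c}+\frac c{\bQ}\Big)\chi-\zeta_u\Big(\frac{\lambda(\psi+\chi)}c+\frac{R\psi-P}{\bQ}\Big).
\end{gather*}
The first term in the equation for $\chi$ is dissipative, and $\int\zeta_u\,du=2Z$. So $P$, $\psi$ and $\chi$ are bounded, by Gronwall's inequality.

Let $u_1=\bU(-Z)$ and $A(u',u)=\int_{u'}^u\zeta_u^2$. Then
\[
|\chi(u)|\le Ce^{-\gamma A(u_1,u)/\eps}+C\int_{u_1}^u\zeta_u(u')\,e^{-\gamma A(u',u)/\eps}\,du' .
\]
By the Cauchy--Schwarz inequality, the integral is $O(\sqrt\eps)$ and $A(u_1,u)\ge(\zeta(u)+Z)^2$. Hence $\chi\to0$ away from the initial point.

Since $\zeta(u)\to\zeta_0(u)$ uniformly, $P$ and $\psi$ are equicontinuous and $\zeta_u\,du$ converges weakly to $D_0\,du/Q_0$. Every limit therefore solves
\[
P_u=(R'-\lambda)\psi,\qquad \psi_u=D_0(R\psi-P)/Q_0^2 .
\]
This is \eqref{eq:slow} with $V=Q_0\psi$. Thus $(P_-,V_-)\to(P_-^0,V_-^0)$ at $\zeta=Z$, and $U_-(Z)=\phi\dU$ is bounded. Applying Lemma \ref{lem:outer}(b) to $Y_+$, we obtain
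\[
\cE\to\Big(\frac{P_+^0}{V_+^0}V_-^0-P_-^0\Big)\Big|_{\zeta=Z}=\frac{\cE_0}{EV_+^0}\Big|_{\zeta=Z}.\qquad\Box
\]

\subsection{Estimates ahead of the fold}

In this subsection and the next, $|\lambda|\to\infty$ and $Y=Y_-$.

\begin{lem}\label{lem:left}
Eventually $V(0)\ne0$. Normalise $V(0)=1$. Then, for $\zeta\le0$,
\begin{equation}\label{eq:leftbounds}
|V|\le C,\qquad |U|\le\frac C{|s|+\delta},\qquad |\dot V|+|P|\le\frac C{\sqrt\eps},\qquad |\ddot V|\le\frac C\eps .
\end{equation}
Also $|\phi(0)|\le C$ and $P(0)=o(|\lambda|)$. If $\mu\to\mu_\infty\neq0$, then $-\sqrt\eps P(0)\to k(\mu_\infty)$. If $|\mu|\to\infty$, then $-\sqrt\eps P(0)\to1$.
\end{lem}

{\it Proof:} We begin with a maximum principle. Define $\Phi$ by $\Phi(0)=2$ and $\bQ^2\dot\Phi=C_1(2-\bU)$. Since $\bQ\asymp1$ on $[-1,0]$, we can fix $C_1$ large and then $h$ small so that, on $[-h,0]$,
\[
1\le\Phi\le2,\qquad c\dot\Phi+\beta\Phi>0,\qquad C_1>4\bQ|R'| .
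\]
Let $\vartheta>0$ be the maximum of $|\phi|/\Phi$ and $|\psi|/\Phi$ over $[-h,0]$. After multiplying $Y$ by a unimodular constant, the function that attains the maximum equals $\vartheta\Phi$ at the point in question.

Suppose $\phi$ attains it at a point $\zeta>-h$. Then $\re\dot\phi\ge\vartheta\dot\Phi$ there. In the first equation of \eqref{eq:phipsi}, the left side then has positive real part and the right side does not, which is impossible.

Suppose $\psi$ attains it at an interior point. Then $\re\frac{d}{d\zeta}(\bQ^2\dot\psi)\le-\vartheta C_1\dU$. On the other hand, $G'\ge-\eps|R'|$ and $0\le\re(\psi-\phi)\le4\vartheta$. The second equation of \eqref{eq:phipsi} therefore bounds the same quantity below by $-4\vartheta|R'|\bQ\dU$. This is also impossible. We conclude that
\[
\max_{[-h,0]}\max\{|\phi|,|\psi|\}\le\max\{|\psi(0)|,\,2|\phi(-h)|,\,2|\psi(-h)|\}.
\]

Normalise temporarily by $\sup_{\zeta\le0}|V|=1$. By Lemma \ref{lem:outer}(a), $U$ and $V$ tend to zero uniformly on $(-\infty,-h]$. So $\phi(-h),\psi(-h)\to0$, and the last inequality forces $|V(0)|\ge\gamma$. With $V(0)=1$ we now have $|V|\le C$ on $(-\infty,0]$, $|U|\le C$ on $(-\infty,-h]$, and $|\phi|\le C$ on $[-h,0]$. Lemma \ref{lem:wave}(b) gives the bound on $U$. Hence $|G'U|\le C$, so $|\ddot V|\le C/\eps$ by \eqref{eq:UV}. Landau's inequality $\|\dot V\|_\infty^2\le4\|V\|_\infty\|\ddot V\|_\infty$ completes the proof of \eqref{eq:leftbounds}.

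For fixed $h'\in(0,h)$ we have $\int_{-h'}^0P=\int_{-h'}^0(cU-\dot V)=O(1)$. On the same interval, $|P-P(0)|\le C|\lambda|(u_F-\bU(-h'))$. Thus $\limsup|P(0)/\lambda|\le C(u_F-\bU_0(-h'))$. Letting $h'\to0$ gives $P(0)=o(|\lambda|)$.

Finally, put $\zeta=\sqrt\eps\,y$. By \eqref{eq:leftbounds}, $V$ is bounded in $C^2$ as a function of $y$. Fix $y<0$. On $(-\infty,\sqrt\eps\,y]$ we have $\re D_\eta\ge\gamma\eps^{1/4}$ and $\dU\le C\eps^{-1/4}$, so the derivative of $V/D_\eta$ is $O(\eps^{-3/4})$. The first equation of \eqref{eq:r} gives $r(\sqrt\eps\,y)=O(1)$, and the second gives
\[
V_{yy}=\frac{\eta-\eps R'}{D+\eta}\,V+O(\eps^{1/4}) .
\]
By Lemma \ref{lem:wave}(b), $V$ converges in $C^1_{\rm loc}(-\infty,0]$ to a bounded solution of \eqref{eq:foldproblem} if $\mu\to\mu_\infty\ne0$. If $|\mu|\to\infty$, it converges to the bounded solution $e^y$ of $V_{yy}=V$. The claims follow from Lemma \ref{lem:k}, because $-\sqrt\eps P(0)=V_y(0)+O(\sqrt\eps/\delta)$. $\Box$

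\subsection{Passage through the fold and the jump}

Keep the normalisation $V(0)=1$, and put
\[
M=\sup_{\zeta\le\zeta_+}|V|,\qquad m=\sqrt\eps\,|\lambda|\int_0^{\zeta_+}|U|\,d\zeta .
\]
By the first equation of \eqref{eq:phipsi}, $e^{\beta\zeta/c}|\phi|$ decreases whenever $|\phi|>|\psi|$. Hence
\begin{equation}\label{eq:phibound}
|\phi(\zeta)|\le C\sup_{[0,\zeta]}|V|\le CM,\qquad 0\le\zeta\le\zeta_+ .
\end{equation}
The first equation of \eqref{eq:UV} can be solved explicitly. It gives $\phi=S[V]$, where
\begin{equation}\label{eq:S}
S[f](\zeta)=\frac1{g\bX(\zeta)}\int_{-\infty}^\zeta e^{-\lambda(\zeta-\zeta')/c}g(\zeta')f(\zeta')\,d\zeta' .
\end{equation}

\begin{lem}\label{lem:moderate}
If $\Lambda\to\Lambda_\infty\in\C$, then $M\le C$, $\int_0^{\zeta_+}|U|\le C$, and
\[
\int_0^{\zeta_+}U\,d\zeta\to\frac{u_J-u_F}{Q_F}H(\Lambda_\infty).
\]
\end{lem}

{\it Proof:} Integrating the last two equations of \eqref{eq:system}, we find for $0\le\zeta\le\zeta_+$ that
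\[
|V(\zeta)-1|\le\zeta_+|P(0)|+C(1+|\lambda|\zeta_+)\int_{u_F}^{\bU(\zeta)}|\phi|\,du .
\]
Here $\zeta_+|P(0)|=O(\eps^{1/6})$ and $|\lambda|\zeta_+=O(1)$. By \eqref{eq:phibound} and Gronwall's inequality in $u$, both $M$ and $\phi$ are bounded, and $|V-1|\le C(\eps^{1/6}+s)$. Together with \eqref{eq:leftbounds}, this shows that $V\to1$ at each fixed $\tau<\tau_*$.

Fix $u\in(u_F,u_J)$, and take $u_*\geq u$. By \eqref{eq:S}, Lemma \ref{lem:wave} and dominated convergence,
\[
\phi(u)=\frac{\int_{-\infty}^{\zeta(u)/\ell}e^{-\Lambda(\zeta(u)/\ell-\tau)}gV\,d\tau}{\int_{-\infty}^{\zeta(u)/\ell}g\bQ\,d\tau}\to\frac{H(\Lambda_\infty)}{Q_F}.
\]
Now integrate in $u$, using $U\,d\zeta=\phi\,du$ and $\bU(\zeta_+)\to u_J$. $\Box$

When $\Lambda$ is large, the integral in \eqref{eq:S} is small through cancellation, and it must be expanded to third order.

\begin{lem}\label{lem:high}
If $|\Lambda|\to\infty$, then $m\le C|\mu|^{-2}+o(1)$, and $V\to1$ uniformly on $[0,\zeta_+]$. If in addition $\mu$ is bounded, then
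\[
\mu^2\sqrt\eps\,\lambda\int_0^{\zeta_+}U\,d\zeta\to B .
\]
\end{lem}

{\it Proof: Step 1. Preliminary bounds.} By \eqref{eq:system} and \eqref{eq:leftbounds}, $|P|\le C\eps^{-1/2}(1+m)$ on $(-\infty,\zeta_+]$. Since $\sqrt\eps|\lambda|\ge\eps^{-1/6}$ and $\zeta_+\asymp\eps^{2/3}$, we get
\begin{equation}\label{eq:apriori}
\int_0^{\zeta_+}|\dot V|\le C\eps^{1/6}(1+m),\qquad M\le C(1+\eps^{1/6}m).
\end{equation}

Let $\mathcal D=\eps c\,\frac d{d\zeta}+D$ and $g_j=\mathcal D^j1$. By \eqref{eq:tw2},
\[
g_1=D,\qquad g_2=D'\bX+D^2,\qquad g_3=D''\bX^2+\eps cD'\bQ+2DD'\bX+D^3 .
\]
For $\zeta\le0$, Lemma \ref{lem:wave}(b) gives $|g_j|\le C\delta^j(1+|\tau|)^j$. On $[0,\zeta_*]$ we have
\[
D=-2bs+O(s^2),\qquad D'=-2b+O(s),\qquad \bX=bs^2+O(s^3+\delta^2).
\]
The terms $\pm8b^3s^3$ in $2DD'\bX+D^3$ cancel, and so
\begin{equation}\label{eq:gj}
|g_2|\le C\bX,\qquad |g_3|\le C(s^4+s\delta^2+\delta^3)\qquad\text{on }[0,\zeta_*].
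\end{equation}

By Lemma \ref{lem:wave}(b),(d), we have $|S[f]|\le C\langle f\rangle$ on $[0,\zeta_*]$, where
\[
\langle f\rangle=\int_{-\infty}^0e^{-\gamma|\tau|}|f|\,d\tau+\int_{u_F}^{u_*}\frac{\eps|f|}{\bX^2}\,du .
\]
Using $\bX\asymp s^2+\delta^2$, together with \eqref{eq:leftbounds}, \eqref{eq:phibound} and \eqref{eq:gj}, we find
\[
\langle1\rangle\le C,\qquad\langle D\rangle\le C\delta,\qquad\langle g_3\rangle\le C\eps,\qquad\langle(|D|+\eps)U\rangle\le CM\log(1/\eps).
\]
Now use $\dot V=cU-P$ and $\eps\ddot V=V-G'U$ for the first estimate below, and \eqref{eq:leftbounds}, \eqref{eq:apriori} and \eqref{eq:gj} for the second:
\begin{equation}\label{eq:brackets}
\langle D\dot V\rangle+\langle\eps\ddot V\rangle\le C\eps^{-1/6}(1+m),\qquad \langle g_2\dot V\rangle\le C\eps^{1/6}(1+m).
\end{equation}

{\it Step 2. The expansion.} Let $Tf=\dU S[f]$, so that $T$ inverts $\eta+\mathcal D$. Integration by parts gives $Tf=\eta^{-1}(f-T\mathcal Df)$. We apply this twice to $U=TV$. Then we write $\mathcal D^2V=g_2V+2\eps cD\dot V+\eps^2c^2\ddot V$ and apply it once more to the term $g_2V$. The result is
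\[
U=\frac V\eta-\frac{DV+\eps c\dot V}{\eta^2}+\frac{g_2V}{\eta^3}+T\Big[\frac{2\eps cD\dot V+\eps^2c^2\ddot V}{\eta^2}-\frac{g_3V+\eps cg_2\dot V}{\eta^3}\Big].
\]
Put $\Theta=\sqrt\eps\,\lambda\phi=c\sqrt\eps\,\eta U/\bX$, so that $m=\int|\Theta|\,du$. Then $\Theta=\Theta_1+\Theta_2+\Theta_3+\Theta_4$, where
\begin{align*}
\Theta_1&=\frac{c\sqrt\eps}{\bX}\Big(V-\frac{DV+\eps c\dot V}\eta\Big),&
\Theta_2&=\frac{c\,g_2V}{\mu^2\bX},\\
\Theta_3&=-\frac{S[g_3V]}{\eps\mu^2},&
\Theta_4&=\frac{c\sqrt\eps}\eta S[2D\dot V+\eps c\ddot V]-\frac c{\mu^2}S[g_2\dot V].
\end{align*}
On $[0,\zeta_*]$ we have $\eps|\dot V|\le CM\bX+C\sqrt\eps(1+m)$, and hence $|DV+\eps c\dot V|\le C(1+m)(s+\delta)$. Recall also that $|\eta|\asymp\delta|\Lambda|$ and $\eps^{1/6}|\mu|^{-2}\asymp|\Lambda|^{-2}$. Step 1 now yields, on $[0,\zeta_*]$,
\begin{equation}\label{eq:Theta}
|\Theta_1|\le\frac{C\eps^{1/6}(1+m)}{s+\delta},\qquad|\Theta_2|+|\Theta_3|\le\frac{CM}{|\mu|^2},\qquad|\Theta_4|\le\frac{C(1+m)}{|\Lambda|}.
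\end{equation}

On $[\zeta_*,\zeta_+]$ write $U=U_1+U_2$, where $(\eta+\mathcal D)U_1=0$ and $U_2(\zeta_*)=0$. Since $g\bX$ is increasing, $|U_1/\dU|\le C|\phi(\zeta_*)|$. On this interval $\re D_\eta\ge\gamma$ and $|D_\eta|\ge\gamma|\eta|$. The function $U_2-V/D_\eta$ solves the first equation of \eqref{eq:r}, so its $L^1$ norm is at most $C\eps(M+\int|\dot V|)/|\eta|$. Adding the $L^1$ norm of $V/D_\eta$ gives
\[
\sqrt\eps\,|\lambda|\int_{\zeta_*}^{\zeta_+}|U_2|\le C\eps^{1/6}(1+m).
\]
Combining these bounds, we have on the whole interval $[u_F,\bU(\zeta_+)]$
\begin{equation}\label{eq:dominate}
|\Theta|\le CM|\mu|^{-2}+\Theta_0,\qquad\text{where }\Theta_0\geq0\text{ and }\int\Theta_0\,du=o(1+m).
\end{equation}
With \eqref{eq:apriori}, this gives $m\le C|\mu|^{-2}+C|\Lambda|^{-2}m+o(1+m)$. Hence $m\le C|\mu|^{-2}+o(1)$. In particular $\eps^{1/6}m\to0$, so $M\le C$ and $V\to1$ uniformly on $[0,\zeta_+]$.

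{\it Step 3. The limit for bounded $\mu$.} Now $|\mu|^2(1+m)\le C$ and $\eta\to0$. Fix a small $\rho>0$, and evaluate at $u=u_F+\rho$. By \eqref{eq:Theta}, $\mu^2\Theta_1$ and $\mu^2\Theta_4$ tend to zero. By Lemma \ref{lem:wave}(d),
\[
\mu^2\Theta_2\to c_0\Big(D'(u)+\frac{D(u)^2}{F(u_F)-F(u)}\Big)=2bc_0+O(\rho).
\]
For $\Theta_3$, write $\tau_1=\zeta(u)/\ell$. Then
\[
|\mu^2\Theta_3|\le C\,\Big|\int_{-\infty}^{\tau_1}e^{-\Lambda(\tau_1-\tau)}\,g\,\frac{g_3}\eps\,V\,d\tau\Big| .
\]
Split this integral at a fixed $\tau_2<\tau_*$. On $(-\infty,\tau_2]$ the function $gg_3V/\eps$ converges pointwise and has an exponentially decaying bound, by Lemma \ref{lem:wave}(b),(c). Since $|\Lambda|\to\infty$ and $\re\Lambda\ge-C\ell$, this part tends to zero by the Riemann--Lebesgue lemma. On the remaining part $s\ge N\delta$, where $N\to\infty$ as $\tau_2\uparrow\tau_*$. By \eqref{eq:gj}, that part is at most
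\[
C\int_{N\delta}^\rho\frac{s^4+s\delta^2+\delta^3}{s^4}\,ds\le C(\rho+N^{-2}).
\]
It follows that $\limsup|\mu^2\Theta(u_F+\rho)-2bc_0|\le C\rho$.

On compact subsets of $(u_F,u_J)$ we have $\zeta_u=O(\eps)$. There the first equation of \eqref{eq:phipsi} reads
\[
\Theta_u=O(\eps+|\eta|)\,\Theta+O(\sqrt\eps|\eta|).
\]
So $\mu^2\Theta$ is asymptotically constant on such sets. Letting $\rho\to0$ shows that $\mu^2\Theta(u)\to2bc_0$ for every $u\in(u_F,u_J)$. By \eqref{eq:dominate}, the functions $\mu^2\Theta$ are uniformly integrable. Hence $\int\mu^2\Theta\,du\to2bc_0(u_J-u_F)=B$. $\Box$

\subsection{Matching}

{\it Proof of Proposition \ref{prop:large}:} By Lemma \ref{lem:outer}(a), the elements of $S_+$ eventually satisfy
\[
\sup_{\zeta\ge\zeta_+}|V|\le2|V(\zeta_+)|+|U(\zeta_+)| .
\]
With Lemma \ref{lem:left}, this shows that $\lambda$ is admissible. By Lemmas \ref{lem:moderate} and \ref{lem:high} we have $M\le C$. Then $U_-(\zeta_+)$ is also bounded, by \eqref{eq:phibound} and Lemma \ref{lem:wave}(e). So Lemma \ref{lem:outer}(a) applies to $Y_+$, and
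\[
\cE=\sqrt{q(\zeta_+)}\,V_-(\zeta_+)+o(\kappa)-P_-(0)+\int_0^{\zeta_+}(\lambda-R')U_-\,d\zeta .
\]
The first two terms are $O(\kappa)$.

In case (a), $\kappa$ and $P_-(0)$ are $o(|\lambda|)$, and Lemma \ref{lem:moderate} gives the result.

In case (b), $\sqrt\eps\,\kappa\to0$. Lemma \ref{lem:left} gives $-\mu^2\sqrt\eps P_-(0)\to\mu_\infty^2k(\mu_\infty)$, where the limit is $0$ if $\mu_\infty=0$. Lemma \ref{lem:high} shows that the integral contributes $B$.

In case (c), we have $\sqrt\eps\,\kappa\le1$, $V_-(\zeta_+)\to1$ and $m\to0$. Therefore $\sqrt\eps\,\cE=\sqrt{\eps q(\zeta_+)}+1+o(1)$, and the square root has nonnegative real part. $\Box$

\section{Counting the eigenvalues}\label{sec:counting}

\begin{lem}\label{lem:sloweigs}
The zeros of $\cE_0$ in $\Omega$ are real, nonpositive and simple, and $\cE_0(0)=0$.
\end{lem}

{\it Proof:} At $\lambda=0$, the pair $(P,V)=(R,Q_0)$ is a decaying solution of \eqref{eq:slow}. For any solution, put $\psi=V/Q_0$ and $W=RV-Q_0P$. Then
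\[
\psi_u=D_0W/Q_0^3,\qquad (EW)_u=\lambda EQ_0\psi .
\]
Suppose that $(P,V)$ is an eigenfunction. Since $Q_0$ has simple zeros at $0$ and $1$, we have $|EW\overline\psi|\le CE(|P|^2+|V|^2)$. This tends to zero as $\zeta\to+\infty$. As $\zeta\to-\infty$, we have $E\asymp e^{-c_0\zeta/D(0)}$, while the unstable spatial eigenvalue has real part greater than $c_0/D(0)$. So $EW\overline\psi$ tends to zero there as well. Integrating $(EW\overline\psi)_u$ gives
\[
\lambda\int_0^1EQ_0|\psi|^2\,du+\int_0^1\frac{ED_0|W|^2}{Q_0^3}\,du=0 .
\]
Hence $\lambda\le0$, and the eigenfunction may be taken real.

Rescale both decaying solutions so that they equal this eigenfunction at the eigenvalue. Differentiating \eqref{eq:slow} in $\lambda$ gives $(E(V_\lambda P-P_\lambda V))_u=EV^2/Q_0$. Integrating from each end, we obtain $\cE_0'(\lambda)=\int_0^1EV^2/Q_0\,du>0$. $\Box$

\begin{lem}\label{lem:F}
In $\{\re\mu\ge0\}$ the function $\cF$ has exactly two zeros $\mu_*,\overline{\mu_*}$. They are simple, and $\pi/3<\arg\mu_*<\pi/2$.
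\end{lem}

{\it Proof:} By conjugation symmetry it suffices to consider the closed first quadrant. We follow $\arg\cF$ around its boundary, using Lemma \ref{lem:k}.

As $\mu\to0$ we have $\cF\to B>0$, and $\cF$ is positive on the positive real axis. On a large quarter circle, $\cF=\mu^2(1+o(1))$, so the argument increases by $\pi+o(1)$. On the positive imaginary axis, $\im\cF=-|\mu|^2\im k<0$. The argument therefore stays in $(\pi,2\pi)$ there, and it tends to $2\pi$ as $\mu$ returns to $0$.

So there is no zero on the boundary, and there is exactly one inside, counted with multiplicity. At this zero $2\arg\mu_*+\arg k(\mu_*)=\pi$. Since $0<\arg k(\mu_*)<\arg\mu_*$, the stated bounds follow. $\Box$

{\it Proof of Theorem \ref{thm:main}:} Take any sequence of monotone fronts with $\eps\to0$. It suffices to show that the conclusions hold eventually along it.

Choose small disjoint discs around $0,\lambda_1,\dots,\lambda_n$. By Proposition \ref{prop:bounded}, Lemma \ref{lem:sloweigs} and Hurwitz's theorem, each disc eventually contains exactly one eigenvalue. This eigenvalue is simple and converges to the centre. It is real, because the spectrum is symmetric under conjugation. The one near $0$ equals $0$, since $\cL\dU=0$.

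Next choose small discs around $\mu_*$ and $\overline{\mu_*}$ in the open right half of the $\mu$-plane. Proposition \ref{prop:large}(b) holds along every convergent sequence of $\mu$ in these discs, so $\sqrt\eps\,\mu^2\cE\to\cF$ uniformly on them. By Lemma \ref{lem:F} and Hurwitz's theorem, each disc eventually contains exactly one simple eigenvalue, which converges to the centre. This gives the pair in (c).

Finally, suppose that along a subsequence there were a further eigenvalue with $\re\lambda\ge\beta$. If it stayed bounded, then by Proposition \ref{prop:bounded} it would accumulate at a slow eigenvalue, and so it would enter one of the first discs. Hence $|\lambda|\to\infty$, and after passing to a subsequence one of the cases of Proposition \ref{prop:large} applies. Case (a) is excluded by Lemma \ref{lem:H}, because $\re\Lambda_\infty\ge0$. Case (c) is excluded directly. In case (b) we have $\re\mu_\infty\ge0$ and $\cF(\mu_\infty)=0$, so the eigenvalue enters one of the last two discs. Each possibility is a contradiction.

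The last sentence of the theorem follows from Lemma \ref{lem:model}. $\Box$

\section{Nonlinear instability}\label{sec:nonlinear}

The operator $\cL$ is not sectorial \cite{LM}, so we need a separate argument to bound its semigroup. In this section $\eps$ is fixed, and the constants may depend on it.

{\it Proof of Corollary \ref{cor:nonlinear}:} Write $\cL=\cL_0+\mathcal K$, where $\cL_0=-c\partial_\zeta-D/\eps$ and $\mathcal K=\eps^{-1}\cJ G'$. We have
\[
(e^{t\cL_0}f)(\zeta)=\frac{g(\zeta-ct)}{g(\zeta)}f(\zeta-ct).
\]
Since $D\ge\gamma$ outside a bounded interval, this semigroup decays exponentially. So $(\lambda-\cL_0)^{-1}$ is uniformly bounded on $\re\lambda\ge0$. The operator $\cL_0\mathcal K$ is bounded on $L^2$, and therefore
\[
(\lambda-\cL_0)^{-1}\mathcal K=\lambda^{-1}\big(\mathcal K+(\lambda-\cL_0)^{-1}\cL_0\mathcal K\big)=O(|\lambda|^{-1}).
\]
Thus the resolvent of $\cL$ is uniformly bounded for large $|\lambda|$ with $\re\lambda\ge0$.

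Put $\omega=\re\lambda_*$. The Gearhart--Pr\"uss theorem \cite{pruss} states that a $C_0$-semigroup on a Hilbert space has growth bound at most $\omega'$ if its resolvent is uniformly bounded on $\re\lambda>\omega'$. With Theorem \ref{thm:main}, it gives $\|e^{t\cL}\|\le Ce^{3\omega t/2}$ on $L^2$. The same bound holds on $H^1$, which is the domain of $\cL$.

A perturbation $U=\tilde U-\bU$ solves $U_t=\cL U+\mathcal N(U)$. The map $\mathcal N$ is locally Lipschitz on $H^1$, and $\|\mathcal N(U)\|_{H^1}\le C\|U\|_{H^1}^2$ for small $U$. Let $U_*$ be an eigenfunction for $\lambda_*$, and take $U(0)=\theta\re U_*$. By Duhamel's formula and a continuity argument, there is $\theta_1>0$ such that
\[
\|U(t)-\theta\re(e^{\lambda_*t}U_*)\|_{H^1}\le C\theta^2e^{2\omega t}\qquad\text{whenever }\theta e^{\omega t}\le\theta_1 .
\]
Fix $\theta_2\le\theta_1$. For $\theta<\theta_2$, define $T$ by $\theta e^{\omega T}=\theta_2$. Then $U(T)=\theta_2\re(e^{i\vartheta}U_*)+O(\theta_2^2)$ for some real $\vartheta$.

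A translate $\bU(\cdot+z)$ within distance $\theta_2$ of $\bU+U(T)$ must have $z=O(\theta_2)$. It therefore equals $\bU+z\dU+O(\theta_2^2)$. The functions $\re U_*$, $\im U_*$ and $\dU$ are linearly independent, because $\lambda_*$, $\overline{\lambda_*}$ and $0$ are distinct eigenvalues. So, for small $\theta_2$, the distance from $\bU+U(T)$ to the set of translates is at least $\gamma\theta_2$. This bound does not depend on $\theta$. $\Box$

\section{Concluding remarks}\label{sec:conclusion}

The slow eigenvalue problem describes the bounded part of the spectrum correctly, but it does not decide stability. In \eqref{eq:system}, the term $\eps\lambda$ competes with $D(\bU)$, and $D$ vanishes at the fold. The unstable pair depends to leading order only on the local data $b$, $Q_F$, $c_0$ and $u_J-u_F$. It is present for every admissible value of these data.

Our argument gives no numerical value for $\bar\eps$. It therefore does not decide stability at a prescribed value such as $\eps=10^{-3}$. We have also not determined what the unstable solutions do at later times. The form of the spectrum suggests a front whose shock advances with a rapidly oscillating speed. It would be interesting to construct such a solution, and to find how large the fourth-order term of \cite{LM2,BLMW} must be in order to suppress the instability.

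\appendix

\section{Proof of Lemma \ref{lem:existence}}\label{app:existence}

{\it The singular equation.} Let $Q\ge0$ be a continuous solution of \eqref{eq:singular} with $c\ge0$. For small $u>0$ we have $\Pi<0$, so $Q>0$. The graph of $Q$ is then the unstable separatrix of the saddle at the origin of the planar system $u'=Q$, $Q'=cQ-D(u)R(u)$. Hence $Q$ is unique up to its first positive zero. We denote it by $Q(u;c)$. It depends continuously on $c$, and its initial slope is positive and increases with $c$. In the same way, $Q_0$ is a stable separatrix near $u=1$, so it has a simple zero there.

For two solutions with speeds $c_1<c_2$, we have $(Q_2^2-Q_1^2)_u=2(c_2Q_2-c_1Q_1)$. So $Q_2^2-Q_1^2$ is positive and increasing. Comparison with $Q_0$ gives the following.
\begin{itemize}
\item[($*$)] If $c>c_0$, then $Q(\cdot\,;c)>0$ on $(0,1]$. If $c<c_0$, then \eqref{eq:singular} has no nonnegative solution on $[0,1]$.
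\end{itemize}

{\it An a priori estimate.} For all $\eps,c>0$, the origin of \eqref{eq:tw} has a one-dimensional unstable manifold, by \eqref{eq:cubic} at $\lambda=0$. On one branch $\bU$, $\bX$ and $\bQ$ are initially positive, and on the other they are initially negative. Follow the positive branch for as long as $\bQ>0$ and $\bU<1$. By \eqref{eq:tw2}, $\bX$ stays positive. This part of the branch is thus a graph over an interval $(0,u_e)$, with $u_e\ge\alpha$. If $u_e<1$, then $\bQ\to0$ as $u\to u_e$. On this interval,
\[
\tfrac12\bQ^2=c\int_0^u\bQ-\int_0^uR\,d\bV,\qquad \bV_u=\frac{\eps c\,\bQ}{\bV-F}.
\]
Since $\bV$ is increasing and exceeds $F$, we have $\bV\ge F_0$. Wherever $\bV-F_0\ge\sqrt\eps$, we have $\bV_u\le\sqrt\eps\,c\bQ$. Hence
\[
0\le\bV-F_0\le\sqrt\eps\Big(1+c\sup_{(0,u]}\bQ\Big).
\]
For bounded $c$, the first identity now shows that $\bQ$ is bounded. After an integration by parts it also shows that $\bQ$ satisfies \eqref{eq:singular} up to a uniform error $O(\sqrt\eps)$. By the Arzel\`a--Ascoli theorem, as $\eps\to0$ a subsequence of $\bQ$ converges uniformly to a nonnegative solution of \eqref{eq:singular}.

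{\it Proof of (b).} A monotone front lies on the positive branch. It has $u_e=1$, since at a finite crossing of $\bU=1$ we would have $\bV>F(1)$, and $\bV$ increases to $F(1)$. We have $c\int_0^1\bQ=\int_0^1R\,d\bV\le C$, and $\bQ\ge cu$ on $(0,\alpha)$. So $c$ is bounded. Any limit of $\bQ$ is a nonnegative solution on $[0,1]$ that vanishes at $1$. By ($*$), the limiting speed is $c_0$, and the limit is $Q_0$.

{\it Proof of (a).} Fix $u_1\in(\max\{\alpha,u_J\},1)$. Choose $c_-<c_0<c_+$ so close to $c_0$ that $Q(\cdot\,;c)>0$ on $(0,u_1]$ for all $c\in[c_-,c_+]$. For small $\eps$ we then have $u_e>u_1$ for all these $c$, and $G'>0$ on $[u_1,1]$.

Let $A_+$ be the set of these $c$ for which the monotone part of the branch ends, at finite $\zeta$, with $\bU=1$. Let $A_-$ be the set for which it ends, at finite $\zeta$, with $\bQ=0$. Both cannot happen together, since $\dQ=c\dU>0$ at $\bU=1$. The set $A_+$ is open, because $\dU>0$.

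The set $A_-$ is also open. Indeed, if $\dQ=0$ at the first zero of $\bQ$, then $\eps\ddot{\bQ}=-G'\dU<0$. This contradicts $\bQ>0$ just before that point.

By ($*$) and the a priori estimate, $c_\pm\in A_\pm$ for small $\eps$. So some $c$ lies in neither set. The corresponding orbit is bounded and monotone for all $\zeta$, and it passes $u_1$. It therefore converges to the equilibrium with $\bU=1$.

{\it Proof of (c).} Fix $\theta>0$ so that $R>0$ on $[-\theta,0)$ and $R<0$ on $(1,1+\theta]$. On the negative branch, $\bX$, $\bQ$ and $\dQ$ stay negative while $\bU>-\theta$. A heteroclinic orbit on this branch must therefore reach $\bU=-\theta$. Similarly, if $c\in A_+$, then $\bX$, $\bQ$ and $\dQ$ stay positive after $\bU=1$, and the orbit reaches $\bU=1+\theta$.

Now let $c\in A_-$. At the first zero of $\bQ$ we have $\bV=G(\bU)+\eps\dQ<G(1)=F(1)$. So $\bU$ cannot reach $1$ while $\bQ\le0$. As long as $u_1<\bU<1$, the derivative $\dQ$ remains negative. Indeed, at its first zero we would have $c\dU=R>0$, and hence $\eps\ddot{\bQ}=\bQ-G'\dU<0$, which is impossible. The orbit therefore returns to $\bU=u_1$ with $\bQ<0$.

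In each of these three cases the orbit stays a fixed Hausdorff distance from $\Gamma_0$. The only remaining possibility is a monotone front. $\Box$

\section{Proof of Lemma \ref{lem:wave}}\label{app:wave}

{\it Part (a).} We have $\zeta(u)=\int_{u_F}^ud\bV/\bQ$, and $\zeta_0(u)$ diverges at both ends of $(0,1)$. So the first claims follow from Lemma \ref{lem:existence}(b) and monotonicity. The lower bound on $\dU$ follows from $\eps c\ddot{\bU}=\bQ-D\dU\ge\gamma-C\dU$ on a slightly larger interval.

{\it The bound on $\dU$ in (b).} On $(0,u_F]$ we have $D\asymp|s|$ and $\bX_u=\eps c\bQ/\bX-D$. Compare $\bX$, which vanishes at $u=0$, with $C_1\eps/(|s|+\delta)$. At a first point of contact,
\[
\frac{C_1\delta^3}{(|s|+\delta)^2}\le\bX_u\le\frac{C(|s|+\delta)}{C_1}-\gamma|s| .
\]
For large $C_1$ this fails both when $|s|\le\delta$ and when $|s|\ge\delta$. This proves the bound on $\dU$. In particular, $\bX\le C\delta^2$ for $\zeta\le0$.

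{\it The fold.} For all $\zeta$,
\begin{equation}\label{eq:X}
\bX=\bX(0)+\int_0^\zeta\bQ\,d\zeta'+F(u_F)-F(\bU).
\end{equation}
Taking $\zeta=\sqrt\eps\,y$ gives $bs^2=(1+o(1))Q_F\sqrt\eps\,|y|$, which implies the limit in (b).

Put $\xi=b\ell s/(\eps c)$. Then $\xi_\tau=\bX/(Q_F\ell)$, which is bounded for $\tau\le0$. This gives the bound on $s$ in (b). On bounded sets of $(\tau,\xi)$, equation \eqref{eq:X} becomes
\[
\xi_\tau=\frac{\bX(0)}{Q_F\ell}+\tau+\xi^2+o(1),\qquad \xi(0)=0 .
\]
A subsequence thus converges, up to the blow-up time of the limit, to a solution of $\xi_\tau=\tau_0+\tau+\xi^2$. This solution exists and is nonpositive for all $\tau\le0$.

The function $A=\exp(-\int_0^\tau\xi)$ solves $A_{\tau\tau}=-(\tau+\tau_0)A$. It satisfies $0<A\le1$ for $\tau\le0$, and $A_\tau(0)=0$. Boundedness makes $A$ a multiple of $\Ai(-\tau-\tau_0)$, and the other two conditions force $\tau_0=a'$. So the limit is unique, and it blows up at $\tau_*=a-a'$. Also $\bX(0)\asymp\delta^2$. Since $\ell D/(\eps c)\to-2\xi$, we get $g\to A^2$. For $\tau\le-1$ we have $D\ge\gamma\delta$, which gives $g\le Ce^{-\gamma|\tau|}$.

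{\it The jump.} On compact subsets of $[u_F,u_J)$, equation \eqref{eq:X} gives $\bX\ge\gamma(s^2+\delta^2)$. Since $\zeta_u=\eps c/\bX$, the wave passes from $s=N\delta$ to any fixed $u<u_J$ in an interval of length at most $C\delta^2/N$. Hence $\zeta(u)/\ell\to\tau_*$, which completes (c). The estimates on $\bX$ in (d) now follow from \eqref{eq:X}.

By \eqref{eq:tw2}, the derivative of $g\bX$ is $g\bQ$. This gives the integral formula in (d). Next, $\log g=\int_{u_F}^uD/\bX\,du$. Here $D\le0$ for small $s\geq 0$, and $\bX\ge\gamma$ on the rest of $[u_F,u_*]$. So $g\le C$ on $[0,\zeta_*]$, and therefore $\bX(0)\le g\bX\le C\delta^2$ there.

{\it Part (e).} For $\zeta\ge\zeta_*$ we have $D\ge\gamma$, so $\dU\le C+C\eps^{-1}e^{-\gamma(\zeta-\zeta_*)/\eps}$. Since $\zeta_+-\zeta_*\asymp\delta^2$, this is bounded for $\zeta\ge\zeta_+$. Then \eqref{eq:X} gives $F(\bU(\zeta_+))\to F(u_F)$, and so $\bU(\zeta_+)\to u_J$. $\Box$

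\section{Proof of Lemma \ref{lem:H}}\label{app:H}

The function $f(t)=\Ai(t-a)^2/\Ai'(-a)^2$ satisfies
\[
f'''=4(t-a)f'+2f,\qquad f(0)=f'(0)=0,\qquad f''(0)=2 .
\]
Its Laplace transform $\hat f$ therefore solves $4\Lambda\hat f'+(\Lambda^3+4a\Lambda+2)\hat f=2$. Setting $\Lambda=0$ shows that $\hat f(0)=1$, so $\hat f=H$. Three integrations by parts show that $\Lambda^3H\to2$ as $|\Lambda|\to\infty$ in $\re\Lambda\ge0$.

Let $\theta(\omega)=a\omega-\omega^3/12$. Solving the differential equation along the imaginary axis gives, for $\omega>0$,
\[
I(\omega):=2\sqrt\omega\,e^{i\theta(\omega)}H(i\omega)=\int_0^\omega\frac{e^{i\theta(t)}}{\sqrt t}\,dt=-\int_\omega^\infty\frac{e^{i\theta(t)}}{\sqrt t}\,dt .
\]
The last equality holds because $H(i\omega)=O(\omega^{-3})$. The phase $\theta$ increases up to $\omega_m=2\sqrt a$ and then decreases. Its maximum is $\theta_m=\frac43a^{3/2}=4.76\ldots$, which lies in $(\pi,2\pi)$. Define $\omega_1\in(0,\omega_m)$ by $\theta(\omega_1)=\pi$.

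For $\omega\ge\omega_m$,
\begin{equation}\label{eq:alternating}
2\sqrt\omega\,\im H(i\omega)=\int_\omega^\infty\frac{\sin(\theta(\omega)-\theta(t))}{\sqrt t}\,dt>0 .
\end{equation}
To see the inequality, use $\theta(\omega)-\theta(t)$ as the variable of integration. The sine is then integrated against the weight $1/(\sqrt t\,|\theta'(t)|)$, which decreases strictly to zero.

We now follow the continuous argument of $I$, starting from $0$ at $\omega=0$. On $(0,\omega_1]$ we have $\im I>0$, so $\arg I\in(0,\pi)$. On $[\omega_1,\omega_m]$,
\[
\im(e^{-i\theta_m}I)=\int_\omega^\infty\frac{\sin(\theta_m-\theta(t))}{\sqrt t}\,dt>0 .
\]
Here the part over $(\omega_m,\infty)$ is positive by \eqref{eq:alternating}, and $0\le\theta_m-\theta<\pi$ on the rest. At $\omega_1$ we have $\arg I-\theta_m\in(-2\pi,0)$. It follows that $\arg I-\theta_m\in(-2\pi,-\pi)$ on all of $[\omega_1,\omega_m]$.

Thus $\arg H(i\omega_m)\in(-2\pi,-\pi)$. By \eqref{eq:alternating}, $\arg H(i\omega)$ remains in this interval for all larger $\omega$. So $H$ has no zero on the imaginary axis, and $\arg H(i\omega)\to-3\pi/2$ as $\omega\to\infty$.

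The function $(1+\Lambda)^3H(\Lambda)$ therefore has no net change of argument along the imaginary axis, and it tends to $2$ at infinity. By the argument principle, it has no zeros in the right half-plane. $\Box$

\section{Proof of Lemma \ref{lem:model}}\label{app:model}

Hypothesis \ref{hyp:FR} is immediate, with $F(u)=2u^3-4u^2+\frac{21}8u$. On $[0,7/12]$,
\[
\Pi(u)=-5u^6+\tfrac{76}5u^5-\tfrac{537}{32}u^4+\tfrac{95}{12}u^3-\tfrac{21}{16}u^2 ,
\]
and on $[5/6,1]$ the function $\Pi$ differs from this polynomial by a constant. Hence
\[
\Pi(\tfrac15)=-0.01147\ldots,\qquad \Pi(\tfrac7{12})=0.01138\ldots,\qquad \Pi(1)-\Pi(\tfrac56)=0.01173\ldots
\]
We use the solutions $Q(u;c)$ from Appendix \ref{app:existence}.

First let $c=0.35$. The function $-2\Pi/u^2$ decreases on $(0,1/5]$ and exceeds $9/16$ at $1/5$. So $Q\ge3u/4$ there. This gives $\int_0^{1/5}Q\ge0.015$, and then $Q(1/5)^2\ge0.0334$. On $[1/5,7/12]$,
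\[
0\le DR=30\,(u-\tfrac15)(\tfrac7{12}-u)\cdot u(1-u)(\tfrac34-u)\le30\,(\tfrac{23}{120})^2(0.095)<0.105 .
\]
Therefore $Q^2\ge0.0334-0.21(u-1/5)$ there. If $Q$ had a first zero $u_1\le7/12$, we would obtain the contradiction
\[
0.0114>\Pi(u_1)=c\int_0^{u_1}Q\ge0.35\Big(0.015+\frac{0.0334^{3/2}}{0.315}\Big)>0.012 .
\]
Thus $Q(\cdot\,;0.35)>0$ on $(0,u_F]$. By contrast, $Q(\cdot\,;0)$ vanishes before $u_F$, because $\Pi(u_F)>0$.

A first zero of $Q$ at a point where $D_0R>0$ persists under small changes of $c$. Also $Q_u\le c$ for $u\ge1/5$. Let $c_1$ be the infimum of the speeds for which $Q>0$ on $(0,u_F]$. These two facts show that $0<c_1<0.35$, and that $Q(u_F;c)\to0$ as $c\downarrow c_1$.

Suppose that $Q$ stayed positive on $(0,1)$ for $c$ arbitrarily close to $c_1$. Then \eqref{eq:singular} and $Q_u\le c$ would give
\[
0\le\tfrac12Q(1)^2\le o(1)+\tfrac12(0.35)^2(\tfrac5{12})^2-0.0117<0 .
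\]
So, for $c$ slightly above $c_1$, the solution $Q$ vanishes somewhere in $(u_F,1)$. The zero lies in $(u_J,1)$, since $Q_u=c$ on $(u_F,u_J)$.

For large $c$, on the other hand, $Q>0$ on $(0,1]$. This is because $Q(1/5)\ge c/5$ and $(Q^2/2)_u=cQ-D_0R$. Both behaviours define open subsets of $(c_1,\infty)$. Hence some $c_0>c_1$ has neither. For this speed, $Q>0$ on $(0,1)$ and $Q(1)=0$. $\Box$

\end{document}
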